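\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\I}{\mathbb I}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\Row}{\mathcal R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fr}[1]{|\langle #1\rangle|}
\DeclareMathOperator*{\avg}{avg}
\title{The Critical Growth Function in the\\ $P(t)$-adic Littlewood Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
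\begin{document}
\maketitle

\begin{abstract}
\noindent Let $P(t)$ be an irreducible polynomial over a finite field $\F_q$. Robertson proved that, for $P(t)=t$, the Laurent series which fail the $P(t)$-adic Littlewood Conjecture with growth function $\log^2$ form a set of full Hausdorff dimension. This paper finds all the monotonic growth functions $f$ with this property, for every $q$ and every $P(t)$: the dimension is $1$ if $f\gg\log$, and is at most $1/2$ otherwise. An exact formula for the dimension is also obtained when the approximation constant is prescribed and small.\\

\noindent The upper bound $1/2$ also applies to the series $\Theta$ for which the Lagrange constants of all the multiples $P(t)^k\Theta$ are bounded away from zero. For this set it is shown to be an equality when $P(t)$ is linear, and for every $P(t)$ in characteristic two. The corresponding set of real numbers has dimension zero.
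\end{abstract}

\tableofcontents

\section{Introduction}

Write $\|x\|$ for the distance from a real number $x$ to the integers. The $p$-adic Littlewood Conjecture of de Mathan and Teuli\'e \cite{dMT} asserts that $\inf_{n\ge1}n\,|n|_p\,\|n\alpha\|=0$ for every prime $p$ and every real $\alpha$. Its exceptional set has Hausdorff dimension zero by a theorem of Einsiedler and Kleinbock \cite{EK}. Exceptions become plentiful once a growing factor $f(n)$ is inserted. Bugeaud and Moshchevitin \cite{BM} obtained full dimension for $f=\log^2$, and Badziahin and Velani \cite{BV} for $f=\log\cdot\log\log$. The latter authors conjectured, for Littlewood's original problem, that the critical factor is a single logarithm.

Now let $\K=\F_q(t)$ and $\K_\infty=\F_q(\!(t^{-1})\!)$, with absolute value $|\Theta|=q^{\deg\Theta}$. Let $\I=\{\Theta:|\Theta|<1\}$, let $\mu$ be the Haar probability measure on $\I$, and let $\langle\Theta\rangle\in\I$ be the fractional part of $\Theta$. Fix a monic irreducible polynomial $P=P(t)$ and put
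\[d=\deg P,\qquad Q=q^d,\qquad |P^kM|_P=Q^{-k}\quad\text{for }P\nmid M.\]
The letter $N$ denotes a polynomial, which is nonzero whenever it serves as a denominator.

\begin{conjecture}[$P(t)$-LC, \cite{dMT}]
Every $\Theta\in\I$ satisfies $\inf_N|N|\cdot|N|_P\cdot\fr{N\Theta}=0$.
\end{conjecture}

Adiceam, Nesharim and Lunnon \cite{ANL} disproved $t$-LC in characteristic $3$. Robertson \cite{Rob} showed that the substitution $t\mapsto P$ carries counterexamples to $t$-LC to counterexamples to $P(t)$-LC. After further work in \cite{GR,AB}, Lai and Sprang \cite{LS} disproved the conjecture in every odd characteristic. Badziahin, Pavlenkov and Zorin \cite{BPZ} then bounded logarithmic Hausdorff measures of the exceptional set from below. Characteristic two is open.

For a positive non-decreasing function $f$ on $\{q^j:j\ge0\}$, define as in \cite{Rob}
\[M_q(P,f)=\Big\{\Theta\in\I:\ \inf_N f(|N|)\cdot|N|\cdot|N|_P\cdot\fr{N\Theta}>0\Big\}.\]
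Robertson proved that $M_q(t,\log^2)$ has measure zero and Hausdorff dimension one. The substitution $t\mapsto P$ does not extend this to other polynomials, since its image has dimension $1/d$.

\subsection{Statement of Results}

The main theorem replaces $\log^2$ by the optimal growth function and removes the restriction $P=t$.

\begin{theorem}\label{threshold}
For every $q$, every $P$ and every positive non-decreasing $f$,
\[\dim M_q(P,f)=1\quad\text{if }\ \liminf_{j\to\infty}\frac{f(q^j)}{j}>0,\qquad\text{and}\qquad\dim M_q(P,f)\le\frac12\quad\text{otherwise.}\]
\end{theorem}

In particular, full dimension transfers in both directions between $t$ and $P$. By \cite[Theorem 1.1.5]{Rob}, the case $P=t$ can be read as a statement on number walls. For a set of sequences of full dimension, the windows beginning in column $n$ have size at most $\log_qn+O(1)$, which is half of the size allowed in \cite{Rob}.

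The first half of Theorem \ref{threshold} follows from an exact formula. Let
\[M^*_q(P,f)=\big\{\Theta\in\I:\ f(|N|)\cdot|N|\cdot|N|_P\cdot\fr{N\Theta}\ge1\text{ for all but finitely many }N\big\}.\]

\begin{theorem}\label{exact}
Let $f$ be non-decreasing, with $f(q^j)\ge10^6qj$ for all large $j$. Put $l(j)=\lfloor\log_qf(q^j)\rfloor$. Then
\[\dim M^*_q(P,f)=1-\kappa\cdot\limsup_{n\to\infty}\frac1n\sum_{j=0}^n\frac{\min(j,n-j)}{q^{l(j)}},\qquad\kappa=\frac{(q-1)(Q-1)}{q(Q+1)\ln Q}.\]
\end{theorem}

The hypothesis does not involve $P$. For $f(q^j)=(j+1)/c$ with $c\le10^{-6}/q$, the identity $\int_0^1\min(x,1-x)\,dx/x=\ln2$ gives
\begin{equation}\label{linear}
\kappa c\ln2\ \le\ 1-\dim M_q^*(P,f)\ \le\ q\kappa c\ln2.
\end{equation}

The last result explains the number $1/2$ in Theorem \ref{threshold}. Every counterexample to $P(t)$-LC belongs to the set
\[\mathcal L_q(P)=\Big\{\Theta\in\I:\ \inf_{k\ge0}\ \liminf_{|N|\to\infty}|N|\cdot\fr{NP^k\Theta}>0\Big\}.\]
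The real analogue of this set has dimension zero (see \cite[\S5]{EFS} and \cite{AG}).

\begin{theorem}\label{lagrange}
One always has $\dim\mathcal L_q(P)\le1/2$. Equality holds if $q$ is even or if $\deg P=1$.
\end{theorem}

The upper bounds in Theorems \ref{threshold} and \ref{lagrange} come from one covering lemma, whose exponent is therefore best possible. It is natural to expect that $\dim M_q(P,f)=0$ when $f=o(\log)$. This is not proved here, and $P(t)$-LC in characteristic two is not settled.

The proof of Theorem \ref{exact} counts surviving words one digit at a time, in the spirit of Peres and Schlag \cite{PS} and Rosenfeld \cite{Ros}. It uses a Poisson approximation of the kind found in \cite{AGG}. The main new step is a variance estimate (Lemma \ref{variance}), which transfers this approximation from all words to the exponentially small proportion of words that survive. The upper bounds use the hitting property of expander walks \cite[\S3]{HLW}. The construction for Theorem \ref{lagrange} moves between compact orbits defined over a subfield. The role of subfields in positive characteristic was pointed out by Einsiedler, Lindenstrauss and Mohammadi \cite{ELM}, and the subfield $\F_q(t^2)$ also underlies \cite{LS}.

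\subsection{Structure of the Paper}

Section \ref{S:lat} relates words to lattices and recalls the spectral estimate that is needed. Section \ref{S:lem} states two lemmata, whose proofs are postponed to Section \ref{S:proofs}. Section \ref{S:exact} deduces Theorem \ref{exact} and the first half of Theorem \ref{threshold}. Both upper bounds are proved in Section \ref{S:upper}, and Section \ref{S:lag} completes the proof of Theorem \ref{lagrange}. A glossary follows the references. Implied constants may always depend on $q$ and $P$.

\section{Words and Lattices}\label{S:lat}

\subsection{Words}

A \textbf{word} of length $n$ is an element of $\W_n=\{W\in\F_q[t]:\deg W<nd\}$, viewed as $n$ digits in base $P$. Its \textbf{cylinder} is $P^{-n}(W+\I)\subset\I$. For $V\in\W_r$, the \textbf{concatenation} of $U$ and $V$ is $U\oplus V=UP^r+V$. Thus $W\bmod P^j$ records the last $j$ digits of $W$.

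The symbols $\E$ and $\PP$ refer to a uniformly chosen word. Let $\K_P$ be the $P$-adic completion of $\K$, and let $\OO_P\subset\K_P$ and $\OO_\infty\subset\K_\infty$ be the valuation rings. Functions on $\W_n=\OO_P/P^n\OO_P$ are also regarded as functions on $\OO_P$, and $\E$ is then the Haar integral.

\subsection{The Lattices of a Word}

Let $G=\SL_2(\K_\infty)$, $G'=\SL_2(\K_P)$ and $\Gamma=\SL_2(\F_q[t,1/P])$. The space $X=(G\times G')/\Gamma$ carries an invariant probability measure $\omega$. Define elements of $G$ by
\[a=\begin{pmatrix}P^{-1}&0\\0&P\end{pmatrix},\qquad u(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\]
and write $a'$ and $u'(y)$ for the same matrices in $G'$. Vectors and matrices over $\K_\infty$ carry the maximum norm. Put
\[H_0=\SL_2(\OO_\infty),\qquad H_R=\{h\in G:\|h-1\|<Q^{-R}\}\quad(R\ge1).\]
Each $H_R$ is normal in $H_0$, of index $\ll Q^{3R}$.

For $j\in\mathbb Z$, let $L_j=\OO_P\oplus P^j\OO_P$ and let $J_j$ be its stabiliser in $G'$. For $i<j$ put
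\[J_{i,j}=\bigcap_{i\le h\le j}J_h,\qquad B_i=\bigcap_{h\ge i}J_h.\]
The group $B_i$ is upper triangular, and $J_{i,j}=B_i\,u'(P^j\OO_P)$. Consequently,
\begin{equation}\label{proj}
\parbox{0.82\textwidth}{averaging a $B_i$-invariant function on $X$ over $u'(P^j\OO_P)$ gives its orthogonal projection onto the $J_{i,j}$-invariant functions.}
\end{equation}

A point $z=(g,g')\Gamma$ determines a decreasing chain of $\F_q[t]$-lattices in $\K_\infty^2$, namely
\[\Lambda_j(z)=\{g\xi:\ \xi\in\F_q[t,1/P]^2,\ g'\xi\in L_j\}.\]
The lattice $\Lambda_j(z)$ has covolume $Q^j$, and it is unchanged when $z$ is moved by $J_j$. For $W\in\OO_P$ let $z_W=(1,u'(-W))\Gamma$. If $W$ is a polynomial and $x\in\K_\infty$, then
\begin{equation}\label{lattice}
\Lambda_j(u(x)z_W)=\big\{\big(N,\ N(W+x)-AP^j\big):\ N,A\in\F_q[t]\big\}.
\end{equation}
For $V\in\W_{2s}$, the matrix $\gamma_V=a^su(V/P^{2s})\in G$ has entries in $\F_q[t,1/P]$. Multiplying the representative of $z_U$ on the right by the corresponding element $\gamma_V^{-1}$ of $\Gamma$ gives
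\begin{equation}\label{append}
z_{U\oplus V}=\gamma_V\,a'^s\,z_U.
\end{equation}

\begin{lemma}\label{transfer}
Let $R\ge0$, and let $\Phi\ge0$ be a function on $X$ invariant under $H_R\times B_{-1}$. Then $\E\,\Phi(z_W)\ll Q^{3R}\int\Phi\,d\omega$.
\end{lemma}

\begin{proof}
By \eqref{proj}, the left side is the average of $\Phi$ over the open orbit $(H_R\times J_{-1,0})z_0$. This orbit has measure $\gg Q^{-3R}$.
\end{proof}

\subsection{The Ramanujan Bound}

Let $L^2_0(X)$ be the space of square integrable functions of mean zero. It is a tempered representation of each of $G$ and $G'$. For the cuspidal part, this is the Ramanujan--Petersson conjecture over function fields, proved by Drinfeld \cite{Dri} (see also \cite{Laf}). The remaining part is spanned by unitary Eisenstein series \cite{Har}. The bound of Cowling, Haagerup and Howe \cite{CHH} for matrix coefficients of tempered representations then gives the following statement, in which
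\[\A_s\varphi(z)=\int_{H_0}\varphi(a^shz)\,dh\]
and $dh$ is the Haar probability measure.

\begin{theorem}\label{ram}
Let $\varphi,\psi\in L^2_0(X)$.
\begin{enumerate}
\item[(a)] If $\varphi$ is $H_R$-invariant and $s\ge1$, then $\|\A_s\varphi\|_2\ll sQ^{3R/2-s}\|\varphi\|_2$.
\item[(b)] If $\varphi$ is $J_{i,i+2}$-invariant and $\psi$ is $J_{j,j+2}$-invariant, then
\[\Big|\int\varphi\psi\,d\omega\Big|\ll(1+|i-j|)\,Q^{-|i-j|/2}\|\varphi\|_2\|\psi\|_2.\]
\end{enumerate}
\end{theorem}

It is essential below that (a) requires no invariance at the place $P$.

\section{Lemmata on Dangerous Balls and Row Functions}\label{S:lem}

\subsection{Dangerous Balls}

Let $f$ be as in Theorem \ref{exact}. Replacing $f$ by $\max(f,1)$, one may assume that $l\ge0$. Consider a reduced fraction $A/N\in\I$ with $N$ monic, and write
\[N=P^kM,\qquad P\nmid M,\qquad m=\deg M,\qquad j=\deg N=kd+m.\]
The inequality $f(|N|)\,|N|\,|N|_P\,|N\Theta-A|<1$ is equivalent to
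\[|\Theta-A/N|<q^{-e},\qquad e=e(k,m)=kd+2m+l(j).\]
This set is called a \textbf{dangerous ball} of \textbf{row} $k$ and \textbf{level} $\lceil e/d\rceil$. It has measure $q^{-e}$. A ball of level $n$ is a union of cylinders of length $n$, and it lies in a single cylinder of length $n-1$. Let $\lambda_n$ be the sum of the measures of the dangerous balls of level $n$.

A ball of level $n$ has either $j\ge nd/3$ or $l(j)\ge nd/3-d$. Hence, for large $n$,
\begin{equation}\label{small}
q^{-l(j)}\le\frac{3\cdot10^{-6}}{nd}\quad\text{for every ball of level }n,\qquad\text{and}\qquad\lambda_n\le3\cdot10^{-6}.
\end{equation}
For the second inequality, note that the balls with given $(k,m)$ have total measure at most $q^{-l(j)}$. At level $n$ one has $k<n$, and each $k$ allows at most $d$ values of $m$.

\subsection{Row Functions}

\begin{definition}\label{rowdef}
Let $n,R\ge1$. A function on $\W_n$ is \textbf{elementary} of precision $R$ if it has the form
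\[W\longmapsto\prod_{j=1}^n\varphi_j(z_W),\]
where $\varphi_j:X\to[-1,1]$ is invariant under $H_R\times J_{j-2,j}$. The convex hull of these functions is denoted by $\Row(n,R)$, and its elements are called \textbf{row functions}.
\end{definition}

The class $\Row(n,R)$ contains the constants in $[-1,1]$ and is closed under multiplication. For $F$ on $\W_n$ and $r<n$, define a function on $\W_{n-r}$ by averaging out the last $r$ digits:
\[F^{[r]}(U)=Q^{-r}\sum_{V\in\W_r}F(U\oplus V).\]
A row function may depend on every digit of the word. The next lemma shows that it nevertheless becomes almost constant once a few final digits are averaged out.

\begin{lemma}[Variance Lemma]\label{variance}
Let $F\in\Row(n,R)$, and let $r<n$ be a positive multiple of $4$. Then $F^{[r]}\in\Row(n-r,R+r)$ and
\[\E\big(F^{[r]}-\E F\big)^2\ll n^2\,Q^{9R/2-r/8}.\]
\end{lemma}

The second lemma concerns the continuations of a typical word. Among those which avoid the earlier balls, a proportion close to $\exp(-\lambda_{n+R})$ also avoid the balls of level $n+R$.

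\begin{lemma}[Survival Lemma]\label{survival}
Let $n$ be large, let $1\le R\le\frac18\log_Qn$, and let $n_0<n+R$. For $W\in\W_n$ and $x\in\I$, let $\chi_\rho(W,x)$ be $1$ if $P^{-n}(W+x)$ lies in no dangerous ball with level in $(\max(n,n_0),n+\rho]$, and $0$ otherwise. Then
\[F(W)=\frac12\int_\I\Big(\chi_R(W,x)-\exp(-\lambda_{n+R})\,\chi_{R-1}(W,x)\Big)\,d\mu(x)\]
belongs to $\Row(n,R)$, and $\E F^2\ll Q^{-R}$ uniformly in $n_0$.
\end{lemma}

\section{Hausdorff Dimension at the Critical Growth Function}\label{S:exact}

\subsection{Averages over Large Trees of Words}

A \textbf{tree} is a family of sets $S_i\subset\W_i$ which is closed under taking prefixes. Its \textbf{densities} are $\sigma_i=Q^{-i}\,\#S_i$. Put $\eta=10^{-5}$.

\begin{prop}\label{robust}
There is a constant $R_0$ with the following property. Let $(S_i)_{i\le n}$ be a tree with $\sigma_0=1$ and $\sigma_i\ge Q^{-\eta}\sigma_{i-1}$ for $1\le i\le n$. Let $R\ge R_0$ satisfy $n\le Q^{10R}$. If $\Phi\in\Row(n,R)$ is non-negative and $\E\Phi\le Q^{-R/10}$, then
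\[\avg_{S_n}\Phi\le Q^{-R/20}.\]
\end{prop}

\begin{proof}
The proof is by induction on $n$, for all $R$ at once. Put $r=1000R$, so that $\eta r=R/100$. If $n\le r$, the average is at most $\sigma_n^{-1}\E\Phi\le Q^{R/100-R/10}$.

Suppose that $n>r$, and let $\Phi'=\frac14(\Phi^{[r]}-\E\Phi)^2$. By Lemma \ref{variance}, $\Phi'\in\Row(n-r,1001R)$ and
\[\E\Phi'\ll Q^{20R+4.5R-125R}=Q^{-100.5R}.\]
If $R_0$ is large, then $\E\Phi'\le Q^{-1001R/10}$, so the induction hypothesis applies to $\Phi'$. Positivity of $\Phi$ and the Cauchy--Schwarz inequality now give
\begin{align*}
\avg_{S_n}\Phi\le\frac{\sigma_{n-r}}{\sigma_n}\avg_{S_{n-r}}\Phi^{[r]}
&\le Q^{R/100}\Big(\E\Phi+2\big(\avg_{S_{n-r}}\Phi'\big)^{1/2}\Big)\\
&\le Q^{R/100}\big(Q^{-R/10}+2Q^{-25R}\big)\le Q^{-R/20}.\qedhere
\end{align*}
\end{proof}

\subsection{Counting the Surviving Words}

Define
\[\alpha=1-\limsup_{n\to\infty}\frac{\lambda_1+\dots+\lambda_n}{n\ln Q}.\]
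This number is positive by \eqref{small}. The next statement allows an additional family $\mathcal C$ of words to be removed. That family will later be a hypothetical efficient cover.

\begin{prop}\label{count}
Let $0<\beta<\alpha$, and let $n_0$ be large in terms of $q,P,f$ and $\beta$. Let $\mathcal C$ be a family of words of length greater than $n_0$, with at most $Q^{\beta n}$ words of each length $n$. Let $S_n$ consist of the words of length $n$ which have no prefix in $\mathcal C$ and whose cylinder meets no dangerous ball with level in $(n_0,n]$. Then
\begin{equation}\label{ratio}
\Big|\frac{\sigma_\nu}{\sigma_{\nu-1}}-\exp(-\lambda_\nu)\Big|\le\nu^{-1/400}\qquad\text{for all }\nu>n_0.
\end{equation}
\end{prop}

\begin{proof}
Note that $\sigma_i=1$ for $i\le n_0$. Let $\nu>n_0$, and assume \eqref{ratio} for all smaller indices. Since $3\cdot10^{-6}<\eta\ln2$, it follows from \eqref{small} that $\sigma_i\ge Q^{-\eta}\sigma_{i-1}$ for $i<\nu$. Multiplying the estimates \eqref{ratio} also gives
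\begin{equation}\label{many}
\sigma_{\nu-1}\ge Q^{(\beta'-1)\nu},\qquad\beta'=(\alpha+\beta)/2.
\end{equation}

Put $R=\lfloor\frac19\log_Q\nu\rfloor$ and $n=\nu-R$, and let $F$ be the function of Lemma \ref{survival}. Proposition \ref{robust} applies to $F^2$ and shows that $|\avg_{S_n}F|\le Q^{-R/40}$. For $\rho\in\{R-1,R\}$,
\[\sigma_{n+\rho}=\sigma_n\avg_{W\in S_n}\int_\I\chi_\rho(W,x)\,d\mu(x)+O\big(RQ^{(\beta-1)n}\big),\]
where the error accounts for the words of $\mathcal C$ with length in $(n,\nu]$. By \eqref{many}, this error is $O(\sigma_{\nu-1}/\nu)$. As $\sigma_n\le Q^{\eta R}\sigma_{\nu-1}$, one obtains
\[\Big|\frac{\sigma_\nu}{\sigma_{\nu-1}}-\exp(-\lambda_\nu)\Big|\ll Q^{\eta R-R/40}+\nu^{-1}\ll\nu^{-1/370}.\]
The implied constant depends on neither $n_0$ nor $\mathcal C$. This proves \eqref{ratio} when $n_0$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{exact}}

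Let $Z(n_0)$ be the set of $\Theta\in\I$ lying in no dangerous ball of level greater than $n_0$. The increasing union of these sets contains $M_q^*(P,f)$.

Conversely, let $\Theta\in Z(n_0)$ be irrational. Suppose that $f(|N|)\,|N|\,|N|_P\,|N\Theta-A|<1$, and let $D=\gcd(A,N)$. Dividing $A$ and $N$ by $D$ divides the left side by at least $|D|^2|D|_P\ge|D|$. Hence $A/N$ is one of the finitely many fractions whose ball has level at most $n_0$, and $|D|$ is bounded. Thus $\Theta\in M_q^*(P,f)$, and so
\[\dim M_q^*(P,f)=\lim_{n_0\to\infty}\dim Z(n_0).\]

Fix $0<\beta<\alpha$, and let $n_0$ be as in Proposition \ref{count}. With $\mathcal C=\emptyset$, that proposition covers $Z(n_0)$ by $Q^n\exp(-\lambda_1-\dots-\lambda_n+o(n))$ cylinders of length $n$. Therefore $\dim Z(n_0)\le\alpha$.

Suppose that $\dim Z(n_0)<\beta$. Then $Z(n_0)$ is covered by the cylinders of a family $\mathcal C$ of words longer than $n_0$, with $\sum_{W\in\mathcal C}Q^{-\beta\,\mathrm{length}(W)}\le1$. Proposition \ref{count} applies to this family and shows that no $S_n$ is empty. By compactness, some point of $Z(n_0)$ is not covered, which is a contradiction. Hence $\dim M_q^*(P,f)=\alpha$.

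It remains to evaluate $\alpha$. Let $\phi$ be Euler's function on $\F_q[t]$. Its Euler product gives
\[\sum_{M\text{ monic},\ P\nmid M}\phi(M)\,y^{\deg M}=\frac{1-qy}{1-q^2y}\cdot\frac{1-Qy^d}{1-y^d}.\]
The coefficient of $y^m$ is $\frac{q-1}q\frac Q{Q+1}q^{2m}+O(1)$, while $\phi(P^k)=(Q-1)Q^{k-1}$ for $k\ge1$. The balls with given $k\ge1$ and $m$ therefore have total measure
\[q^{-l(j)}\big(\kappa\ln Q+O(q^{-2m})\big).\]
For $k=0$, the total is $O(q^{-l(j)})$. Given $j\le nd$, the balls of level at most $n$ are those with $m\equiv j\pmod d$ and $0\le m\le\min(j,\,nd-j-l(j))$. There are $\min(j,nd-j)/d+O(1+l(j))$ such $m$. Since $(1+l(j))q^{-l(j)}\to0$,
\[\frac{\lambda_1+\dots+\lambda_n}{n\ln Q}=\frac\kappa{nd}\sum_{j=0}^{nd}\frac{\min(j,nd-j)}{q^{l(j)}}+o(1).\]
The sum in Theorem \ref{exact} is non-decreasing in $n$, so the upper limit there may be taken along multiples of $d$. This completes the proof.\qed

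\begin{proof}[Proof of the first half of Theorem \ref{threshold}]
Suppose that $\liminf f(q^j)/j>0$, and put $f_c(q^j)=(j+1)/c$. The elements of $M_q^*(P,f_c)$ are irrational, and so they lie in $M_q(P,f)$ for every $c>0$. Now let $c\to0$ in \eqref{linear}.
\end{proof}

\section{Hausdorff Dimension below the Critical Growth Function}\label{S:upper}

\begin{lemma}[Covering Lemma]\label{cover}
For each $\theta\in(0,1)$ there are integers $s$ and $C$ with the following property. Let $0<\varepsilon\le1$, and let $K\ge C/\varepsilon$ and $T>i_0\ge0$ be integers. Consider the $\Theta\in\I$ for which the system
\begin{equation}\label{system}
|N|\cdot\fr{NP^k\Theta}<\varepsilon,\qquad|NP^k|\le Q^{is+K},\qquad\fr{NP^k\Theta}\le Q^{-is}
\end{equation}
has no solution with $N\ne0$, $0\le k<K$ and $i_0<i\le T$. These series are covered by $\ll_{\theta,i_0}Q^{K+(1+\theta)sT}$ cylinders of length $K+2sT$.
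\end{lemma}

\begin{proof}
Let $Y_j$ be the set of $z\in X$ such that $\Lambda_j(z)$ contains a vector $\xi\ne0$ with $\|\xi\|^2<\varepsilon Q^j$. It is invariant under $H_0\times J_j$. The quotient of the tree of $G$ by $\SL_2(\F_q[t])$ is a ray whose $i$th vertex has mass $\asymp q^{-i}$ \cite[II.1.6]{Ser}. This vertex corresponds to lattices whose successive minima have ratio $q^i$, and so $\omega(Y_j)\gg\varepsilon$.

By Theorem \ref{ram}(b), the variance of $\sum_{j=1}^K\mathbf 1_{Y_j}$ is $\ll\sum_{j=1}^K\omega(Y_j)$. Chebyshev's inequality then shows that the set $\mathcal G=X\setminus\bigcup_{j=1}^KY_j$ has measure $\ll1/(\varepsilon K)\le1/C$. By Theorem \ref{ram}(a), the operator $\mathcal B\varphi=\A_s(\mathbf 1_{\mathcal G}\,\varphi)$ on $H_0$-invariant functions has norm $\ll C^{-1/2}+sQ^{-s}$. Choose $s$, and then $C$, so that
\[(q+1)\|\mathcal B\|\le Q^{-(1-\theta)s}.\]

Write $\Theta=P^{-K}(W+x)$ with $W\in\W_K$ and $x\in\I$. By \eqref{lattice}, with $k=K-j$, the vectors of $\Lambda_j(a^{is}u(x)z_W)$ are
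\[\xi=\big(P^{-is}N,\ P^{is+j}(NP^k\Theta-A)\big).\]
If $0<\|\xi\|^2<\varepsilon Q^j$, then $N\ne0$ and \eqref{system} holds. It is therefore enough to cover the set where
\begin{equation}\label{stay}
a^{is}u(x)z_W\in\mathcal G\qquad(i_0<i\le T).
\end{equation}
This set is a union of cylinders of length $K+2sT$, because $\mathcal G$ is $H_0$-invariant.

To estimate its measure, write $x=\sum_{i\ge1}y_iP^{-2s(i-1)}$ with the $y_i$ independent and uniform in $\I$. Then
\[a^{is}u(x)\in H_0\cdot a^su(y_i)\cdots a^su(y_1).\]
The elements $bu(y)$, with $b\in H_0$ upper triangular and $y\in\I$, form a subset of $H_0$ of measure $1/(q+1)$, and $a^sba^{-s}\in H_0$. Hence $\int_\I\varphi(a^su(y)z)\,d\mu(y)\le(q+1)\A_s\varphi(z)$ for every $H_0$-invariant $\varphi\ge0$. Applying this $T$ times, and then Lemma \ref{transfer} with $R=0$, bounds the measure of \eqref{stay} by
\[(q+1)^T\,\E\big(\A_s^{i_0}\mathcal B^{T-i_0}1\big)(z_W)\ll_{\theta,i_0}Q^{-(1-\theta)sT}.\qedhere\]
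\end{proof}

\begin{proof}[Proof of the second half of Theorem \ref{threshold}]
As $f$ is non-decreasing, $f(Q^n)/n\to0$ along a sequence of integers $n$. It suffices to treat, for each $c>0$, the series for which the infimum defining $M_q(P,f)$ is at least $c$. Such a series satisfies $|N|\cdot\fr{NP^k\Theta}\ge c/f(Q^n)$ whenever $|NP^k|\le Q^n$. Take
\[\varepsilon=\min\big(1,c/f(Q^n)\big),\qquad K=\lceil\theta n\rceil,\qquad T=\lfloor(n-K)/s\rfloor,\qquad i_0=0.\]
Then $\varepsilon K\to\infty$ along the sequence, so Lemma \ref{cover} applies. The resulting covers bound the dimension by $(1+\theta-\theta^2)/(2-\theta)$. Now let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{lagrange}]
Consider the series for which the infimum defining $\mathcal L_q(P)$ exceeds a given $\varepsilon\le1$. Fix $\theta$ and $K\ge C/\varepsilon$. Each such series is irrational, and the first inequality of \eqref{system} has only finitely many solutions $(N,k)$ with $k<K$. These violate the third inequality once $i$ exceeds some $i_0$. For each $i_0$, letting $T\to\infty$ in Lemma \ref{cover} gives dimension at most $(1+\theta)/2$. Take the union over $i_0$, let $\theta\to0$, and then take the union over $\varepsilon=1,\frac12,\frac13,\dots$.
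\end{proof}

\section{Series with Uniformly Bounded Lagrange Constants}\label{S:lag}

This section proves the lower bound in Theorem \ref{lagrange}. A translation of the variable reduces the case $\deg P=1$ to $P=t$. Assume therefore that $q$ is even or that $P=t$. Both $\infty$ and $P$ then ramify in the quadratic extension $\K/\K_0$, where $\K_0=\F_q(t^2)$. This extension is inseparable when $q$ is even. The facts about quaternion algebras used below are in \cite{Voi}.

\subsection{Two Compact Quotients}

Choose two places of $\K_0$ which do not split in $\K$ and do not lie below $\infty$ or $P$. Let $\mathcal D$ be the quaternion division algebra over $\K_0$ ramified exactly at these two places. The local degrees there equal $2$, so $\K$ splits $\mathcal D$. Fix an identification $\mathcal D\otimes\K=\mathrm M_2(\K)$.

For $v\in\{\infty,P\}$, let $\mathcal T_v$ be the Bruhat--Tits tree of $\SL_2(\K_v)$, whose ends are the lines in $\K_v^2$. The completion $\mathcal D_v$ equals $g\,\mathrm M_2(\K_{0,v})\,g^{-1}$ for some $g\in\mathrm{GL}_2(\K_v)$. Let $\mathcal S_v\subset\mathcal T_v$ be the convex hull of $g\,\mathbb P^1(\K_{0,v})$. Since $\K_v/\K_{0,v}$ is ramified, $\mathcal S_v$ is the tree of $\SL_2(\K_{0,v})$ with each edge divided in two. Its vertices alternate between vertices of valency two and \textbf{branch vertices}. The two residue fields coincide, so \emph{every neighbour in $\mathcal T_v$ of a branch vertex belongs to $\mathcal S_v$}.

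Let $\mathcal D^1$ denote the elements of reduced norm one, and put $\Delta=\mathcal D^1\cap\Gamma$. As $\mathcal D$ is a division algebra, $\Delta$ is a cocompact lattice in $\mathcal D^1_\infty\times\mathcal D_P^1$. By strong approximation, it is dense in $\mathcal D^1_P$.

By weak approximation, some $y\in\mathcal D$ has two distinct eigenvalues in each of $\K_{0,\infty}$ and $\K_{0,P}$. Its eigenlines are the ends of geodesics $\ell_v\subset\mathcal S_v$. Choose an invertible $b\in\K[y]$ such that the ratio of its eigenvalues in $\K_P$ has valuation one. Everything said above also applies to the algebra $b\mathcal Db^{-1}$, whose trees are $\mathcal S_v'=b\mathcal S_v$. The element $b$ preserves both geodesics, and it translates $\ell_P$ by one edge. Hence
\begin{equation}\label{axis}
\parbox{0.82\textwidth}{$\ell_v\subset\mathcal S_v\cap\mathcal S_v'$ for both $v$, and each vertex of $\ell_P$ is a branch vertex of $\mathcal S_P$ or of $\mathcal S'_P$.}
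\end{equation}

\begin{definition}\label{sheet}
A \textbf{sheet} is a $\Gamma$-translate of $\mathcal S_\infty\times\mathcal S_P$ or of $\mathcal S_\infty'\times\mathcal S_P'$.
\end{definition}

By cocompactness, the vertices of all the sheets fall into finitely many $\Gamma$-orbits. Identify $\Theta\in\K_\infty$ with the end of $\mathcal T_\infty$ spanned by $(1,-\Theta)$. Let $I_k\subset\mathcal T_P$ be the path with vertices $[L_0],[L_{-1}],\dots,[L_{-k}]$.

\begin{lemma}\label{criterion}
Suppose that, for every $k$, the pair $(w,[L_{-k}])$ lies in a sheet for all but finitely many vertices $w$ of a ray towards $\Theta$. Then $\langle\Theta\rangle\in\mathcal L_q(P)$.
\end{lemma}

\begin{proof}
The vertices $w_s=u(-\Theta)a^{-s}[\OO_\infty^2]$ lie on the ray for large $s$. The lattice $\Lambda_{-k}(a^su(\Theta)z_0)$ has covolume $Q^{-k}$, and it consists of the vectors
\[\xi=\big(P^{-s}N,\ P^{s-k}(NP^k\Theta-A)\big).\]
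The minimum of $Q^k\|\xi\|^2$ over $\xi\ne0$ depends only on the $\Gamma$-orbit of $(w_s,[L_{-k}])$. For large $s$, it is therefore at least a constant $\varepsilon_0>0$ which is independent of $k$.

Given $N$ of large degree, let $s$ be least such that $Q^{k-2s}|N|^2<\varepsilon_0$. Then $Q^{2s-k}\fr{NP^k\Theta}^2\ge\varepsilon_0$, and $Q^{k-2s}|N|^2\ge\varepsilon_0Q^{-2}$ by minimality. Multiplying these inequalities gives $|N|\cdot\fr{NP^k\Theta}\ge\varepsilon_0/Q$.
\end{proof}

\subsection{Changing Sheets}

\begin{lemma}\label{switch}
For each $k\ge0$ there is an integer $c_k\ge1$ with the following property. Let $\mathcal Y_\infty\times\mathcal Y_P$ be a sheet with $I_k\subset\mathcal Y_P$, and let $\vec e$ be a directed edge of $\mathcal Y_\infty$. Then there is a sheet $\mathcal Z_\infty\times\mathcal Z_P$ with $I_{k+1}\subset\mathcal Z_P$ such that $\vec e$ can be continued geodesically by $c_k$ edges of $\mathcal Y_\infty$, the last of which lies in $\mathcal Z_\infty$.
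\end{lemma}

\begin{proof}
Property \eqref{axis} is symmetric in the two algebras. After translating by $\Gamma$, one may thus assume that the sheet is $\mathcal S_\infty\times\mathcal S_P$, with $I_k$ replaced by a path $I\subset\mathcal S_P$ of length $k$. It suffices to find a sheet $\mathcal Z_\infty\times\mathcal Z_P$ with two properties. First, $\mathcal Z_P$ contains $I$ and has the last vertex of $I$ as a branch vertex. Second, $\mathcal Z_\infty$ shares with $\mathcal S_\infty$ an end lying beyond $\vec e$. Indeed, the ray from $\vec e$ to that end eventually stays in $\mathcal Z_\infty$. There are finitely many $\Delta$-orbits of pairs $(\vec e,I)$, so one length $c_k$ serves for all of them.

If the last vertex of $I$ is a branch vertex of $\mathcal S_P$, keep the same sheet. Otherwise, note that $\mathcal D_P^1$ is transitive on the geodesic lines of $\mathcal S_P$. By density, there is $\delta\in\Delta$ with $I\subset\delta\ell_P$. Let $\Delta_I$ be the subgroup of $\Delta$ fixing $I$ pointwise. By \eqref{axis}, for each $\delta'\in\Delta_I$ the sheet $\delta'\delta(\mathcal S_\infty'\times\mathcal S_P')$ has the first property, and it shares the line $\delta'\delta\ell_\infty$ with $\mathcal S_\infty$.

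The group $\Delta_I$ is the intersection of $\Delta$ with a compact open subgroup of $\mathcal D_P^1$. It is therefore a cocompact lattice in $\mathcal D_\infty^1$, and all its orbits on the ends of $\mathcal S_\infty$ are dense. So $\delta'$ can be chosen such that an end of $\delta'\delta\ell_\infty$ lies beyond $\vec e$.
\end{proof}

\subsection{Constructing the Cantor Set}

\begin{proof}[Completion of the proof of Theorem \ref{lagrange}]
The group $\Gamma$ is transitive on the vertices of $\mathcal T_P$ at even distance from $[L_0]$. Hence some sheet contains $I_0$ in its second factor. In its first factor, choose an edge directed away from the end spanned by $(0,1)$. The ends beyond this edge form a ball in $\K_\infty$. A continuation by $n$ edges defines a sub-ball whose radius is smaller by a factor $q^n$.

Continue this edge in stages $k=0,1,2,\dots$. At the start of stage $k$, each path constructed so far is equipped with a sheet $\mathcal Y_\infty\times\mathcal Y_P$ such that $I_k\subset\mathcal Y_P$ and the last edge of the path lies in $\mathcal Y_\infty$. First extend the path by $2kc_k$ edges of $\mathcal Y_\infty$ in all possible ways. Then extend each resulting path by the $c_k$ edges given by Lemma \ref{switch}, and equip it with the new sheet.

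From stage $k$ onwards, every vertex $w$ of a path is such that $\{w\}\times I_k$ lies in a sheet. By Lemma \ref{criterion}, the end of every infinite path has fractional part in $\mathcal L_q(P)$.

In the first part of each stage, every two consecutive steps offer exactly $q$ choices. The steps in the second parts have density zero. The uniform measure on paths thus gives mass at most $q^{-n/2+o(n)}$ to each ball of radius $q^{-n}$. By the Mass Distribution Principle, the set of ends has dimension at least $1/2$. Taking fractional parts is locally an isometry, so $\dim\mathcal L_q(P)\ge1/2$.
\end{proof}

\section{Proofs of the Lemmata}\label{S:proofs}

\subsection{Proof of the Variance Lemma}

By convexity, one may assume that $F(W)=\prod_j\varphi_j(z_W)$ is elementary. Write $r=4s$. The factor $\varphi_j(z_W)$ depends only on $W\bmod P^j$, because $u'(P^j\OO_P)\subset J_{j-2,j}$.

Fix $V\in\W_r$ and apply \eqref{append} to $F(U\oplus V)$. The factors with $j\le r$ are constant. For $j>r$, the function $z\mapsto\varphi_j(\gamma_Va'^{2s}z)$ is invariant under $J_{j-r-2,j-r}$. It is also invariant under $H_{R+r}$, since $\|\gamma_V\|\,\|\gamma_V^{-1}\|=Q^r$. Averaging over $V$ shows that $F^{[r]}\in\Row(n-r,R+r)$.

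\subsubsection*{Martingale Differences}

Write $F-\E F=\sum_{D=1}^nF_D$, where
\[F_D=\E[F\mid W\bmod P^D]-\E[F\mid W\bmod P^{D-1}].\]
If $D\le r$, then $F_D^{[r]}=0$. Averaging does not increase $L^2$ norms, so it suffices to prove that
\begin{equation}\label{goal}
\big\|F_D^{[2s]}\big\|_2^4\ll Q^{9R-s}\qquad(D>4s).
\end{equation}

Put $e=D-2s>2s$ and $\Pi(z)=\prod_{j>2s}\varphi_j(a'^sz)$. This function is invariant under $H_R\times B_{-1}$. Let $\Pi_e$ be its average over $u'(P^e\OO_P)$, and let $\Psi=\Pi_e-\Pi_{e-1}$. Then $|\Psi|\le2$, and the average of $\Psi$ over $u'(P^{e-1}\OO_P)$ vanishes. By \eqref{proj}, $\Psi$ is invariant under $H_R\times B_{-1}$. From now on $V$ ranges over $\W_{2s}$, and \eqref{append} gives
\[F_D(U\oplus V)=\psi(V)\,\Psi(\gamma_Vz_U),\qquad\psi(V)=\prod_{j\le2s}\varphi_j(z_V)\in[-1,1].\]
This factorisation is the point at which the product form of $F$ is used.

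\subsubsection*{Removing the Factor $\psi$}

For $g,g'\in G$, let $c(g,g')=\E_U\,\Psi(gz_U)\Psi(g'z_U)$. Expanding the square and applying the Cauchy--Schwarz inequality yields
\[\big\|F_D^{[2s]}\big\|_2^4\le\E_{V,V'}\,c(\gamma_V,\gamma_{V'})^2.\]
For each $V$, consider the elements $h=bu(x)$ of $H_0$ with $b\in H_R$ upper triangular and $|x-V/P^{2s}|<Q^{-2s-R}$. These sets are pairwise disjoint and have measure $\gg Q^{-2s-3R}$. Their elements satisfy $a^sh\in H_R\gamma_V$. As $c$ is left $H_R$-invariant in each variable,
\begin{equation}\label{fourth}
\big\|F_D^{[2s]}\big\|_2^4\ll Q^{6R}\iint c(a^sh,a^sh')^2\,dh\,dh'=Q^{6R}\,\Omega(z_0),
\end{equation}
where
\[\Omega(z)=\E_{U,U'}\big(\A_s\Phi_{U,U'}(z)\big)^2,\qquad\Phi_{U,U'}(z)=\Psi(u'(-U)z)\,\Psi(u'(-U')z).\]
Since $\Psi$ is $B_{-1}$-invariant, the elements $u'(-U)$ and $u'(-U')$ may be replaced by independent uniform elements of $J_{-1,0}$. Hence $\Omega$ is invariant under $H_0\times J_{-1,0}$, and $\Omega(z_0)\ll\int\Omega\,d\omega$. Theorem \ref{ram}(a) now gives
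\begin{equation}\label{omega}
\Omega(z_0)\ll s^2Q^{3R-2s}+\E_{U,U'}\Big(\int\Phi_{U,U'}\,d\omega\Big)^2.
\end{equation}

\subsubsection*{The Mean of $\Phi_{U,U'}$}

Let $y=U-U'$ have $P$-adic valuation $i<s$. For $\zeta\in P\OO_P$, the matrix $b_\zeta=\left(\begin{smallmatrix}1&\zeta\\0&1\end{smallmatrix}\right)$ lies in $B_{-1}$, and $u'(y)b_\zeta\in B_{-1}\,u'\big(y/(1+y\zeta)\big)$. By invariance of $\omega$,
\[\int\Phi_{U,U'}\,d\omega=\int\Psi(z)\,\Psi(u'(y)z)\,d\omega(z)=\int\Psi(z)\,\Psi\Big(u'\Big(\frac y{1+y\zeta}\Big)z\Big)\,d\omega(z).\]
When $\zeta$ is uniform in $P\OO_P$, the element $y/(1+y\zeta)$ is uniform in $y+P^{2i+1}\OO_P$. This is a union of cosets of $P^{e-1}\OO_P$, because $2i+1\le e-1$. Averaging over $\zeta$ therefore shows that the integral vanishes.

The remaining pairs $(U,U')$ have probability $Q^{-s}$, so the last term of \eqref{omega} is $O(Q^{-s})$. Together with \eqref{fourth}, this proves \eqref{goal}.\qed

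\subsection{Proof of the Survival Lemma}

Throughout this proof, a \emph{ball} is a dangerous ball with level in $(\max(n,n_0),n+R]$. Write $\Theta(W,x)=P^{-n}(W+x)$. By \eqref{small}, every ball has $q^{l(j)}\ge n>Q^R$. Its row is therefore $k=n-i$ for some $1\le i\le n$.

\subsubsection*{Balls as Short Vectors}

To a fraction $A/(P^kM)$ attach the vector
\[\xi=\big(M,\ M(W+x)-AP^i\big)\]
of the lattice $\Lambda_i=\Lambda_i(u(x)z_W)$. By \eqref{lattice},
\[\gcd(A,M)=1\iff\xi\text{ is primitive in }\Lambda_i,\]
\[P\nmid M\iff\xi\notin P\Lambda_{i-1},\qquad\qquad P\nmid A\iff\xi\notin\Lambda_{i+1}.\]
The fractions defining balls of row $k$ are those satisfying these three conditions, with the last one omitted when $i=n$. The point $\Theta(W,x)$ lies in the corresponding ball if and only if
\begin{equation}\label{vector}
|\xi_1|=q^m\qquad\text{and}\qquad|\xi_2|<q^{m+nd-e(k,m)}.
\end{equation}
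As $0<e(k,m)-nd\le Rd$, condition \eqref{vector} is preserved by $H_R$.

It follows that the event ``$\Theta(W,x)$ lies in a ball of row $n-i$ and level $\nu$'' has the form $u(x)z_W\in\mathcal E_{i,\nu}$. Here $\mathcal E_{i,\nu}\subset X$ does not depend on $x$. It is invariant under $H_R\times J_{i-1,i+1}$, and under $H_R\times J_{n-1,n}$ when $i=n$. Since $u(x)$ normalises $H_R$, each function $\chi_\rho(\cdot,x)$ is elementary of precision $R$. Hence $F\in\Row(n,R)$.

\subsubsection*{Nearby Rows}

Let $E_i$ be any finite union of the events above with the given index $i$, for various $x$ and $\nu$. Put $p_i=\PP(E_i)$ and $s=\lfloor\frac12\log_Qn\rfloor$. If $E_i$ occurs, then the vector $\xi^0=(M,MW-AP^i)$ of $\Lambda_i(z_W)$ has coprime coordinates, and
\[1\le\|\xi^0\|^2=q^{2m}\le Q^{i+R}/n<Q^{i-s}.\]
In particular $i>s$. The lattice $\Lambda_{i-s}(z_W)$ has covolume $Q^{i-s}$, so any two of its vectors of squared norm less than $Q^{i-s}$ are proportional. This has three consequences.
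\begin{itemize}
\item Given $W$, at most one ball of row $n-i$ meets the cylinder of $W$.
\item The residue $W\bmod P^{i-s}$ determines $\xi^0$ up to a constant, and $\xi^0$ determines $W\bmod P^i$ because $P\nmid M$. Hence $\PP(E_i\mid W\bmod P^{i-s})\le Q^{-s}$.
\item If $i-s\le i'<i$, then $E_{i'}$ and $E_i$ are disjoint. Indeed, their vectors would agree up to a constant, whereas exactly one of them lies in $\Lambda_{i'+1}(z_W)$.
\end{itemize}
For $i'<i-s$, the event $E_{i'}$ depends only on $W\bmod P^{i-s}$. Altogether,
\begin{equation}\label{near}
p_i\ll n^{-1/2}\qquad\text{and}\qquad\PP(E_{i'}\cap E_i)\ll n^{-1/2}p_{i'}\quad(i'<i).
\end{equation}

\subsubsection*{Distant Rows}

Write $E_i=\{z_W\in\mathcal E\}$, where $\mathcal E$ is the corresponding union of sets $u(-x)\mathcal E_{i,\nu}$. Let $\tau=\lceil8\log_Qn\rceil$, and suppose that $h=i-\tau\ge1$. By \eqref{proj}, $\PP(E_i\mid W\bmod P^h)=\Pi(z_W)$, where $\Pi$ is the projection of $\mathbf 1_{\mathcal E}$ onto the $J_{h-1,h}$-invariant functions. Theorem \ref{ram}(b) gives $\|\Pi-\omega(\mathcal E)\|_2\ll\tau Q^{-\tau/2}$. By Lemma \ref{transfer},
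\begin{equation}\label{far}
\E\,\big|\PP(E_i\mid W\bmod P^{i-\tau})-\omega(\mathcal E)\big|\ll Q^{3R}\tau Q^{-\tau/2}\ll n^{-3}.
\end{equation}

Fix $x$ and one of the levels $\nu$ under consideration. By \eqref{near} and \eqref{far}, the expected number of balls of level $\nu$ containing $\Theta(W,x)$ is $\sum_{i>\tau}\omega(\mathcal E_{i,\nu})+O(n^{-1/3})$. The main term is independent of $x$, and the integral of this expected number over $x$ is exactly $\lambda_\nu$. Hence, uniformly in $x$,
\begin{equation}\label{mean}
\E\,\#\{\text{balls of level }\nu\text{ containing }\Theta(W,x)\}=\lambda_\nu+O(n^{-1/3}).
\end{equation}

\subsubsection*{The Second Moment}

Fix $x,x'\in\I$ and $\rho,\rho'\in\{R-1,R\}$. Let $E_i$ be the event that some ball of row $n-i$ either has level at most $n+\rho$ and contains $\Theta(W,x)$, or has level at most $n+\rho'$ and contains $\Theta(W,x')$. There is at most one such ball in each row. Hence $\Sigma(\rho,\rho')=\sum_ip_i$ is the expected number of these balls, and it is $O(R)$ by \eqref{mean}.

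Let $Z_i$ be the probability that none of $E_1,\dots,E_i$ occurs. Let $C_i$ be the event that no $E_{i'}$ with $i'<i-\tau$ occurs. This event depends only on $W\bmod P^{i-\tau}$ if $i>\tau$, and it is certain otherwise. By \eqref{near} and \eqref{far},
\begin{align*}
Z_{i-1}-Z_i&=\PP(E_i\cap C_i)+O\Big(n^{-1/2}\sum_{i-\tau\le i'<i}p_{i'}\Big),\\
\PP(E_i\cap C_i)&=p_i\,\PP(C_i)+O(n^{-3})=p_iZ_{i-1}+O\big(\tau n^{-1/2}p_i+n^{-3}\big).
\end{align*}
Thus $Z_i=(1-p_i)Z_{i-1}$, up to errors whose sum over $i$ is $O(R\tau n^{-1/2})$. Since $\sum_ip_i^2\ll Rn^{-1/2}$, it follows that
\[\E\,\chi_\rho(W,x)\chi_{\rho'}(W,x')=Z_n=\exp\big(-\Sigma(\rho,\rho')\big)+O(n^{-1/3}).\]

Suppose that $x$ and $x'$ lie in different cylinders of length $R-1$. No ball of level $n+R$ then contains both $\Theta(W,x)$ and $\Theta(W,x')$. With $\lambda=\lambda_{n+R}$, equation \eqref{mean} gives
\[\Sigma(\rho,\rho')=\Sigma(R-1,R-1)+(\rho+\rho'-2R+2)\lambda+O(n^{-1/3}).\]
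The four main terms in the following expectation therefore cancel:
\[\E\Big[\big(\chi_R-\exp(-\lambda)\chi_{R-1}\big)(W,x)\cdot\big(\chi_R-\exp(-\lambda)\chi_{R-1}\big)(W,x')\Big]\ll n^{-1/3}.\]
The remaining pairs $(x,x')$ have measure $Q^{1-R}$. Integrating over $x$ and $x'$ yields $\E F^2\ll Q^{-R}+n^{-1/3}\ll Q^{-R}$.\qed

\section*{Glossary}
\begin{itemize}
\item \textbf{Words} $\W_n$, \textbf{cylinders} and \textbf{concatenation} $\oplus$: Section 2.1.
\item The space $X$, the groups $H_R$, $J_{i,j}$, $B_i$, the lattices $\Lambda_j$ and the points $z_W$: Section 2.2.
\item The averaging operator $\A_s$: Section 2.3.
\item \textbf{Dangerous balls}, their \textbf{row} and \textbf{level}, and the sums $\lambda_n$: Section 3.1.
\item \textbf{Row functions} $\Row(n,R)$: Definition \ref{rowdef}.
\item \textbf{Trees} of words and their \textbf{densities} $\sigma_n$: Section 4.1.
\item \textbf{Branch vertices} and \textbf{sheets}: Section 6.1 and Definition \ref{sheet}.
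\end{itemize}
\end{document}
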